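# A short proof of amenable absorption for the generator masa of a $q$-Gaussian algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parekh, Shimada and Wen proved that, for small $|q|$, the generator masa of a $q$-Gaussian von Neumann algebra is the unique maximal amenable extension of each of its diffuse subalgebras. We give a proof of about one page that works for every $-1<q<1$. It uses only the $q$-commutation relation, the Wick formula and a hypertrace. A separate final section extends the result to the subalgebra generated by an arbitrary subspace.

## 1. Introduction

Let $H_{\mathbb R}$ be a real Hilbert space of any dimension. Let $M=\Gamma_q(H_{\mathbb R})$ be the von Neumann algebra generated by the $q$-Gaussian variables $s(h)$, $h\in H_{\mathbb R}$. Fix a unit vector $e\in H_{\mathbb R}$, and let $A=\{s(e)\}''$ be the *generator subalgebra*. All subalgebras below are unital von Neumann subalgebras.

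**Theorem 1.** *Let $-1<q<1$. If $Q\subset M$ is amenable and $Q\cap A$ contains a diffuse subalgebra $C$, then $Q\subset A$. Consequently, $A$ is the unique maximal amenable extension in $M$ of each of its diffuse subalgebras.*

The second assertion follows from the first because $A$ is abelian, hence amenable.

### Previous results

For $q=0$, maximal amenability of $A$ is due to Popa [Po]. Houdayer [Ho] proved absorption in tracial free products. Ozawa [Oz] gave a short proof of that theorem, and Boutonnet and Houdayer [BH] extended it to amalgamated free products. These arguments rely on freeness.

For $q\ne0$, the best result I know is the main theorem of Parekh, Shimada and Wen [PSW], which is Theorem 1 for sufficiently small $|q|$. The 2026 paper [AJW] records its range as $|q|<1/9$. I know of no other proof for $q\neq0$.

The proof in [PSW] constructs a Riesz basis of Rădulescu type, which is where $|q|$ must be small. It then locates the relative commutant of $C$ in an ultrapower and proves a strong asymptotic orthogonality property. Finally it invokes the mixing property of $A$ and a maximal amenability criterion of Houdayer.

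### What is new

1. Section 3 proves the main theorem of [PSW] without a Riesz basis, ultrapowers, asymptotic orthogonality or mixing. It does not even use that $M$ is a factor or that $A$ is maximal abelian.
2. The same proof covers the whole range $-1<q<1$.
3. Section 4 proves absorption for $\Gamma_q(L_{\mathbb R})\subset\Gamma_q(H_{\mathbb R})$, for every closed subspace $L_{\mathbb R}$. That section is not used for Theorem 1.

The simplification comes from working on one side only. The basis in [PSW] removes powers of $e$ from both ends of a tensor, and the resulting vectors are not orthogonal. A hypertrace argument needs only the left action of $A$, and removing powers of $e$ from the left gives an exactly orthogonal decomposition for every $q$.

### Sources of the ideas

Boutonnet and Carderi [BC] introduced central states as a tool for maximal amenability. Our plan is to show that such a state annihilates operators that "begin outside $A$", and it follows the approach of [BC, Oz, BH]. Step 3 below is an elementary instance of the vanishing principle for central states used in [BH], where it is credited to Ozawa and Popa.

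Step 1 is the classical Wold decomposition of a single $q$-oscillator (compare [JSW]). The kernel of an annihilation operator also appears in the recent work of Klisse and Pagliero on selflessness [KP, §6]. We prove both steps here.

## 2. Standard facts

Let $H$ be the complexification of $H_{\mathbb R}$. Inner products are linear in the second variable, and $0^0=1$. The $q$-Fock space is $F=\bigoplus_{d\ge0}F_d$, where $F_0=\mathbb C\Omega$ and $F_d$ is the completion of $H^{\otimes d}$ for
$$
\langle g_1\otimes\cdots\otimes g_d,\;h_1\otimes\cdots\otimes h_d\rangle=\sum_{\sigma\in S_d}q^{\operatorname{inv}(\sigma)}\prod_i\langle g_i,h_{\sigma(i)}\rangle .
$$
For $h\in H_{\mathbb R}$, put $c(h)\xi=h\otimes\xi$ and $s(h)=c(h)+c(h)^*$. We use the following three facts.

**The construction** [BS, BKS]. The operators $c(h)$ are bounded and satisfy
$$
c(g)^*c(h)=\langle g,h\rangle1+q\,c(h)c(g)^*. \tag{1}
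$$
The state $\tau(x)=\langle\Omega,x\Omega\rangle$ is a faithful normal trace on $M$, and $F=L^2(M,\tau)$. We write $\|x\|_2=\|x\Omega\|$.

**The Wick formula** [BKS, Proposition 2.7]. Let $\xi=h_1\otimes\cdots\otimes h_n$ with $h_i\in H_{\mathbb R}$. The unique $W(\xi)\in M$ with $W(\xi)\Omega=\xi$ is a polynomial in the $s(h_i)$, and
$$
W(\xi)=\sum_{I\sqcup J=\{1,\dots,n\}}q^{\iota(I,J)}\prod_{i\in I}c(h_i)\prod_{j\in J}c(h_j)^* . \tag{2}
$$
Here products are taken in increasing order, and $\iota(I,J)=\#\{(i,j)\in I\times J:i>j\}$. For Theorem 1, the values of the coefficients do not matter.

**Hypertraces.** If $Q\subset M$ is amenable, that is, injective, there is a state $\varphi$ on $B(F)$ with
$$
\varphi|_M=\tau,\qquad \varphi(yT)=\varphi(Ty)\quad(y\in Q,\ T\in B(F)). \tag{3}
$$
Indeed, by injectivity the trace-preserving expectation $M\to Q$ extends to a unital completely positive map $\Phi:B(F)\to Q$. This map is a conditional expectation, hence $Q$-bimodular, and we take $\varphi=\tau\circ\Phi$.

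## 3. Proof of Theorem 1

Write $c=c(e)$, $[n]=(1-q^n)/(1-q)$ and $[n]!=[1]\cdots[n]$, with $[0]!=1$. The letter $f$ always denotes a vector of $H_{\mathbb R}$ orthogonal to $e$. Iterating (1) gives
$$
c^*c^n=[n]c^{n-1}+q^nc^nc^*,\qquad c(f)^*c^n=q^nc^nc(f)^* . \tag{4}
$$

### Step 1. Decompose $F$ along the powers of $c$

Let $K=\ker c^*$. By (4), $c^*c^n\xi=[n]c^{n-1}\xi$ for $\xi\in K$. Hence
$$
\langle c^m\xi,c^n\eta\rangle=\delta_{mn}\,[n]!\,\langle\xi,\eta\rangle\qquad(\xi,\eta\in K). \tag{5}
$$
We have $F_0\subset K$, and a vector of $F_d$ orthogonal to $cF_{d-1}$ lies in $K$. Induction on $d$ therefore gives $F=\bigoplus_{n\ge0}c^nK$. Let $p_n$ be the orthogonal projection onto $c^nK$. Then $\sum_np_n=1$ strongly, and $c^kp_n=p_{n+k}c^k$.

The vectors $v_n=e^{\otimes n}/\sqrt{[n]!}$ form an orthonormal basis of $L^2(A)=\overline{A\Omega}$. By (5), the map $v_n\otimes\xi\mapsto c^n\xi/\sqrt{[n]!}$ is a unitary from $L^2(A)\otimes K$ onto $F$. In this picture $c$ and $c^*$ act on the first factor only, so each $a\in A$ acts as $a\otimes1$. Also, $p_n$ is the projection onto $\mathbb Cv_n\otimes K$. Since $W(v_n)$ lies in the abelian algebra $A$, we obtain
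$$
\|ap_n\|=\|av_n\|=\|W(v_n)a\Omega\|\le\|W(v_n)\|\,\|a\|_2\qquad(a\in A). \tag{6}
$$

### Step 2. The series $c(f)=\sum_np_nc(f)$ converges in norm

By Step 1, $c$ is a weighted shift, and
$$
\frac{\|c^n\|^2}{[n]!}=\sup_{m\ge0}\frac{[m+n]!}{[m]!\,[n]!}=\sup_{m\ge0}\prod_{j=1}^n\frac{1-q^{m+j}}{1-q^j}\le\prod_{j=1}^\infty\frac{1+|q|^j}{1-|q|^j}=:\kappa^2<\infty .
$$
For $\xi\in K$, equations (4) and (5) now give
$$
\|c(f)^*c^n\xi\|=|q|^n\|c^nc(f)^*\xi\|\le\kappa|q|^n\|c(f)\|\,\|c^n\xi\| .
$$
Thus $\|p_nc(f)\|=\|c(f)^*p_n\|\le\kappa|q|^n\|c(f)\|$, which is summable in $n$.

### Step 3. The hypertrace annihilates $c^kc(f)B(F)$

Take $\varphi$ as in (3), and put
$$
\mathcal R=\{T\in B(F):\varphi(TT^*)=0\}.
$$
This is a norm-closed right ideal, and $\varphi$ vanishes on it by the Cauchy–Schwarz inequality.

Since $C$ is diffuse, for every $m\ge1$ it contains projections $z_1,\dots,z_m$ of trace $1/m$ with sum $1$. They belong to $Q$, so (3) gives
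$$
\varphi(TT^*)=\varphi\Big(\sum_iz_iTT^*z_i\Big)\le\max_i\|z_iT\|^2\qquad(T\in B(F)). \tag{7}
$$
They also belong to $A$, so (6) and (7) give $\varphi(p_n)\le\|W(v_n)\|^2/m$. Letting $m\to\infty$ shows that $p_n\in\mathcal R$ for every $n$. By Step 2,
$$
c^kc(f)=\sum_{n\ge0}p_{n+k}\,c^kc(f)\in\mathcal R\qquad(k\ge0). \tag{8}
$$

### Step 4. Apply the Wick formula

Extend $e$ to an orthonormal basis of $H_{\mathbb R}$. Let $\xi$ be an elementary tensor of basis vectors, at least one of which differs from $e$. Such tensors span a dense subspace of $F\ominus L^2(A)$.

In each monomial of (2), a basis vector other than $e$ occurs among the creation operators or among the annihilation operators. In the first case the monomial begins with some $c^kc(f)$. In the second case it ends with some $(c^kc(f))^*$. By (8), we can therefore write $W(\xi)=S+T^*$ with $S,T\in\mathcal R$.

For $y\in Q$, equation (3) gives
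$$
\langle y\Omega,\xi\rangle=\varphi(y^*S)+\varphi(y^*T^*)=\varphi(Sy^*)+\overline{\varphi(Ty)}=0,
$$
because $Sy^*$ and $Ty$ lie in $\mathcal R$. Hence $y\Omega\in L^2(A)$. That is, $y\Omega=E_A(y)\Omega$, where $E_A$ is the trace-preserving expectation onto $A$. Since $\tau$ is faithful, $y=E_A(y)\in A$. $\qquad\blacksquare$

## 4. A complement: arbitrary subspaces

**Theorem 2.** *Let $-1<q<1$, let $L_{\mathbb R}\subset H_{\mathbb R}$ be a closed subspace, and let $N=\{s(g):g\in L_{\mathbb R}\}''$. If $Q\subset M$ is amenable and $Q\cap N$ is diffuse, then $Q\subset N$.*

For $q=0$ this is contained in [Ho, Oz]. For general $q$, Isono [Is, Theorem F] recently proved the related statement that $N$ contains the normalizers of its diffuse subalgebras. His result also covers $q$-Araki–Woods algebras.

We need one more standard fact, Bożejko's inequality ([Bo]; see also [No]). It says that there is a constant $\gamma$, depending only on $q$, such that all the concatenation maps
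$$
m_{j,k}:F_j\otimes F_k\to F_{j+k}
$$
have norm at most $\gamma$. For $\alpha\in F_j$, put $c(\alpha)\eta=\alpha\otimes\eta$. The inequality implies that the row operator $(c(\alpha_i))_i$ has norm at most $\gamma$ whenever the $\alpha_i\in F_j$ are orthonormal. Part (a) below adapts the proof of Bożejko's Haagerup-type inequality.

*Proof.* Let $L$ be the complexification of $L_{\mathbb R}$. Tensor powers of $L$ are algebraic and carry the $q$-inner product. Fix $f\in H_{\mathbb R}\ominus L_{\mathbb R}$, and define $\varphi$ and $\mathcal R$ as in Step 3.

**(a) There is $D<\infty$ with $\|c(f)^*ac(f)\|\le D\|a\|_2$ for all $a\in N$.**

In the definition of the inner product, group the permutations by $I=\sigma(\{1,\dots,j\})$. This gives
$$
m_{j,n-j}^*(h_1\otimes\cdots\otimes h_n)=\sum_{|I|=j}q^{\iota(I,J)}\,h_I\otimes h_J ,
$$
where $J$ is the complement of $I$ and $h_I=\bigotimes_{i\in I}h_i$.

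Let $\xi\in L^{\otimes n}$ and fix $0\le j\le n$. Take a Schmidt decomposition $m_{j,n-j}^*\xi=\sum_i\lambda_i\,\alpha_i\otimes\beta_i$. Here $(\alpha_i)$ and $(\beta_i)$ are finite orthonormal families in $L^{\otimes j}$ and $L^{\otimes(n-j)}$, and $0\le\lambda_i\le\gamma\|\xi\|$. By (2) and linearity, the part of $W(\xi)$ with $j$ creation operators is
$$
W_j=\sum_i\lambda_i\,c(\alpha_i)\,c(\tilde\beta_i)^* ,
$$
where $\beta\mapsto\tilde\beta$ is the antiunitary that reverses tensors of real vectors. Since $f\perp L$, relation (1) gives
$$
c(f)^*W_jc(f)=q^n\sum_ic(\alpha_i)\,\big(\lambda_ic(f)^*c(f)\big)\,c(\tilde\beta_i)^* .
$$
The sum is a product of a row, a diagonal matrix and a column. Hence
$$
\|c(f)^*W_jc(f)\|\le|q|^n\gamma^3\|c(f)\|^2\|\xi\|.
$$
Sum over $j$, and then over $n$ using the Cauchy–Schwarz inequality. This proves (a) for polynomials $a$ in the $s(g)$, $g\in L_{\mathbb R}$, with
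$$
D=\gamma^3\|c(f)\|^2\Big(\sum_{n\ge0}(n+1)^2q^{2n}\Big)^{1/2}.
$$
The general case follows from Kaplansky's density theorem and the strong lower semicontinuity of the norm.

**(b) We have $c(\alpha)c(f)\in\mathcal R$ for all $j\ge0$ and $\alpha\in L^{\otimes j}$.**

For $a\in N$ and a projection $z\in N$, part (a) gives
$$
\|zac(f)\|^2\le D\|a^*za\|_2\le D\|a\|^2\tau(z)^{1/2}.
$$
Applying (7) with projections from $Q\cap N$ shows that $ac(f)\in\mathcal R$. Thus $\mathcal R$ contains
$$
\mathcal S=\operatorname{span}\{a\,c(f)\,T:a\in N,\ T\in B(F)\}.
$$
For $g\in L_{\mathbb R}$ and $\alpha\in L^{\otimes j}$, relation (1) and $c(g)=s(g)-c(g)^*$ give
$$
c(g\otimes\alpha)c(f)=s(g)c(\alpha)c(f)-c\big(c(g)^*\alpha\big)c(f)-q^{j+1}c(\alpha)c(f)c(g)^* .
$$
The vector $c(g)^*\alpha$ lies in $L^{\otimes(j-1)}$, and is zero if $j=0$. Starting from $c(f)\in\mathcal S$, induction on $j$ shows that $c(\alpha)c(f)\in\mathcal S\subset\mathcal R$.

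**(c) Conclusion.** Choose an orthonormal basis of $H_{\mathbb R}$ adapted to $L_{\mathbb R}\oplus L_{\mathbb R}^\perp$. The elementary tensors $\xi$ of basis vectors with at least one letter in $L_{\mathbb R}^\perp$ span a dense subspace of $F\ominus L^2(N)$. For each of them, (2) and (b) give $W(\xi)\in\mathcal R+\mathcal R^*$. The computation in Step 4 shows that $\xi\perp Q\Omega$. Hence $Q\Omega\subset L^2(N)$, and $Q\subset N$. $\qquad\blacksquare$

## References

[AJW] T. Amrutam, D. Jekel, M. Wasilewski, *Simplicity of $q$-Gaussian C\*-algebras*, arXiv:2606.10723.

[BC] R. Boutonnet, A. Carderi, *Maximal amenable von Neumann subalgebras arising from maximal amenable subgroups*, Geom. Funct. Anal. 25 (2015).

[BH] R. Boutonnet, C. Houdayer, *Amenable absorption in amalgamated free product von Neumann algebras*, Kyoto J. Math. 58 (2018); arXiv:1606.00808.

[Bo] M. Bożejko, *Ultracontractivity and strong Sobolev inequality for $q$-Ornstein–Uhlenbeck semigroup $(-1<q<1)$*, Infin. Dimens. Anal. Quantum Probab. Relat. Top. 2 (1999).

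[BKS] M. Bożejko, B. Kümmerer, R. Speicher, *$q$-Gaussian processes: non-commutative and classical aspects*, Comm. Math. Phys. 185 (1997), 129–154.

[BS] M. Bożejko, R. Speicher, *An example of a generalized Brownian motion*, Comm. Math. Phys. 137 (1991), 519–531.

[Ho] C. Houdayer, *Gamma stability in free product von Neumann algebras*, Comm. Math. Phys. 336 (2015), 831–851.

[Is] Y. Isono, *A boundary approach to rigidity of $q$-Araki–Woods factors*, arXiv:2610.27520.

[JSW] P. E. T. Jørgensen, L. M. Schmitt, R. F. Werner, *$q$-canonical commutation relations and stability of the Cuntz algebra*, Pacific J. Math. 165 (1994).

[KP] M. Klisse, M. Pagliero, *A new characterisation of selflessness*, arXiv:2610.32395.

[No] A. Nou, *Non injectivity of the $q$-deformed von Neumann algebra*, Math. Ann. 330 (2004), 17–38.

[Oz] N. Ozawa, *A remark on amenable von Neumann subalgebras in a tracial free product*, Proc. Japan Acad. Ser. A 91 (2015); arXiv:1501.06373.

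[PSW] S. Parekh, K. Shimada, C. Wen, *Maximal amenability of the generator subalgebra in $q$-Gaussian von Neumann algebras*, J. Operator Theory 80 (2018); arXiv:1609.08542.

[Po] S. Popa, *Maximal injective subalgebras in factors associated with free groups*, Adv. Math. 50 (1983), 27–48.
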